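\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Fhyp}{{}_2F_1}

\begin{document}

\title{Selberg integrals for plane curves and arbitrary Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate a Selberg integral for every generalised Cartan matrix,
symmetrisable or not, and every extremal weight. The linear factors that
usually couple two groups of variables may be replaced by plane curves of
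arbitrarily large genus. The value is a product of beta functions over real
coroots, and it does not depend on the curves. For every other weight the
integral either vanishes or reduces to that of a dominant weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selberg integrals without Lie algebras}
For $w=(w_1,\dots,w_k)$ write $\Delta(w)=\prod_{a<b}(w_a-w_b)$. The starting
point of the subject is the following formula \cite{Selberg}; see \cite{FW}
for its history.

\begin{theorem}[Selberg]
If $p$, $q$ and $\ga$ have positive real parts, then
\begin{multline}\label{selberg}
\frac1{k!}\int_{[0,1]^k}\abs{\Delta(w)}^{2\ga}
\prod_{a=1}^k w_a^{p-1}(1-w_a)^{q-1}\,\dd w\\
=\prod_{j=1}^k
\frac{\Gamma(p+(j-1)\ga)\,\Gamma(q+(j-1)\ga)\,\Gamma(j\ga)}
{\Gamma(p+q+(k+j-2)\ga)\,\Gamma(\ga)}=:B_k(p,q).
\end{multline}
\end{theorem}

The integrand is the $\mathfrak{sl}_2$ case of the master function in the
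solution of the Knizhnik--Zamolodchikov (KZ) equations by Schechtman and
Varchenko \cite{SV}. For a simple Lie algebra $\g$ each variable carries a
simple root, and variables $t$ and $s$ with roots $\alpha_i$ and $\alpha_j$
interact through $(t-s)^{\ga(\alpha_i,\alpha_j)}$. Mukhin and Varchenko
\cite{MV00} conjectured that the integral of this function is a product of
gamma functions whenever the associated space of singular vectors has dimension
one. Tarasov and Varchenko \cite{TV03} found such an evaluation for
$\mathrm A_2$, and Warnaar \cite{Warnaar} for $\mathrm A_n$. Mimachi and
Takamuki \cite{MT} treated the vector representations in types $\mathrm B$,
$\mathrm C$ and $\mathrm D$. Extensions of Warnaar's integral are given in
\cite{ARW1,ARW2}.

In this picture an evaluation is explained by a Lie algebra with an invariant
form, and the master function is singular along hyperplanes. We show that
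neither feature is needed. The invariant form can be dropped, and the line
$t=s$ can be replaced by a curve with moduli.

Call a polynomial \emph{admissible} if it is the constant $1$ or has the form
\begin{equation}\label{adm}
F(x,y)=x^m+y^{m'}+\sum_{a=1}^{m-1}\sum_{b=1}^{m'-1}c_{ab}\,x^ay^b,
\qquad m,m'\ge1,\quad c_{ab}\ge0.
\end{equation}
For $m,m'\ge3$ and generic coefficients the curve $F=0$ has genus
$(m-1)(m'-1)-2$, the number of interior lattice points of its Newton polygon.

Let $I=\{1,\dots,n\}$. Choose positive integers $d_i$, put
$d_{ij}=\operatorname{lcm}(d_i,d_j)$, and for $i\neq j$ choose admissible
polynomials with $F_{ij}(x,y)=F_{ji}(y,x)$. Then
\begin{equation}\label{cartan}
a_{ii}=2,\qquad a_{ij}=-\frac{d_{ij}}{d_i}\,\deg_xF_{ij}(x,y)\quad(i\ne j)
\end{equation}
defines a generalised Cartan matrix $A$. Every such matrix occurs, already
with all $d_i=1$. Take a realisation of $A$ as in \cite{Kac}, with simple roots
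$\alpha_i\in\h^*$, simple coroots $h_i\in\h$, $\alpha_j(h_i)=a_{ij}$, and Weyl
group $W=\langle s_i\rangle$. Let $R^\vee_+$ be the set of positive real
coroots.

Fix $\ga\in\C$ with $\Re\ga>0$, and set $\ga_i=d_i\ga$ and
$\ga_{ij}=d_{ij}\ga$. For a coroot $\eta\in Wh_i$ put $\ga_\eta=\ga_i$. This is
well defined: two simple reflections are conjugate only if they are joined by
a path of edges with $a_{ij}a_{ji}=1$, and on such an edge
$d_i=d_{ij}=d_j$.

Let $\la$ be a dominant integral weight. For each $i$ let $T_i$ be a monic
polynomial of degree $\la(h_i)$ with nonnegative coefficients and
$T_i(0)=1$, for instance $(1+t)^{\la(h_i)}$. Consider a weight
\[
\nu=\la-\sum_{i}k_i\alpha_i,\qquad k_i\in\Z_{\ge0};
\]
we write $\nu\le\la$ for this condition. Introduce variables
$t^{(i)}=(t^{(i)}_1,\dots,t^{(i)}_{k_i})$, $K=\sum_i k_i$ in all. For
$\mu\in\h^*$ and $\mu_i=\mu(h_i)$ define
\begin{multline}\label{Phi}
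\Phi(t)=\prod_{i}\biggl[\frac{\abs{\Delta(t^{(i)})}^{2\ga_i}}{k_i!}
\prod_{a=1}^{k_i}\bigl(t^{(i)}_a\bigr)^{\ga_i(1+\mu_i)-1}\,
T_i\bigl(t^{(i)}_a\bigr)^{-\ga_i}\biggr]\\
\times\prod_{i<j}\prod_{a=1}^{k_i}\prod_{b=1}^{k_j}
F_{ij}\bigl(t^{(i)}_a,t^{(j)}_b\bigr)^{-\ga_{ij}}.
\end{multline}
Our integral is
\begin{equation}\label{Sdef}
S(\nu;\mu)=\int_{(0,\infty)^K}\Phi(t)\,\dd t.
\end{equation}
It is understood by analytic continuation at $0$ and $\infty$: insert the
factor $\prod_{i,a}(1+t^{(i)}_a)^{-\ep_i}$ and continue to $\ep=0$.
Section~\ref{sec3} shows that this gives a meromorphic function of $\mu$.

Finally, for an integer $r$ set
\begin{equation}\label{Edef}
E_r(z;\ga)=\prod_{j=1}^{r}
\frac{\Gamma(\ga(z+j))\,\Gamma(\ga(1-j-z))}{\Gamma(\ga)},
\end{equation}
with $E_r=1$ for $r\le0$, and
\begin{equation}\label{Gdef}
G(\nu;\mu)=\prod_{\eta\in R_+^\vee}E_{-\nu(\eta)}\bigl(\mu(\eta);\ga_\eta\bigr).
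\end{equation}
This product is finite when $\nu$ is $W$-conjugate to a dominant weight.

\begin{theorem}[Selberg integral for plane curves]\label{main}
For all choices of the data above and every $\nu\in W\la$,
\begin{equation}\label{maineq}
\int_{(0,\infty)^K}\Phi(t)\,\dd t
=\prod_{\eta\in R_+^\vee}\;\prod_{j=1}^{-\nu(\eta)}
\frac{\Gamma\bigl(\ga_\eta(\mu(\eta)+j)\bigr)\,
\Gamma\bigl(\ga_\eta(1-j-\mu(\eta))\bigr)}{\Gamma(\ga_\eta)}.
\end{equation}
In particular, the integral depends on the polynomials $F_{ij}$ and $T_i$ only
through their degrees.
\end{theorem}

This is the case $\nu^+=\la$ of a statement about arbitrary weights.

\begin{theorem}[Weyl symmetry]\label{weyl}
Let $\nu\le\la$. If $\nu=w\nu^+$ with $w\in W$ and $\nu^+\le\la$ dominant, then
\[
S(\nu;\mu)=G(\nu;\mu)\,S(\nu^+;w^{-1}\mu).
\]
If there is no such $\nu^+$, then $S(\nu;\mu)=0$.
\end{theorem}

\noindent\textbf{Remarks.}
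\begin{enumerate}
\item Where \eqref{Sdef} converges absolutely on an open set of $\mu$, the
continuation gives its ordinary value. Usually it does not converge: for real
$\ga$ and $k_i>0$, a single variable of colour $i$ already requires
$-1<\Re\mu_i<\nu(h_i)+1$.

\item Let $A$ be symmetrisable, with $(\alpha_i,\alpha_j)=d_ia_{ij}$, and take
each $F_{ij}$ to be a power of $x+y$. The coupling is then
$(t+s)^{\ga(\alpha_i,\alpha_j)}$, a $\ga$-deformation of the kernel of the
Cauchy matrix model \cite{BGS}. Suppose that the Dynkin diagram is bipartite
and that $\la$ is supported on one of its two classes. Changing the sign of the
variables in that class turns $\Phi$, for $T_i=(1+t)^{\la(h_i)}$, into a
constant multiple of the master function of \cite{MV00}.

\item If $A$ is not symmetrisable there is no nondegenerate invariant form,
hence no KZ equation of the usual kind. Theorem~\ref{main} holds regardless.

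\item Independence of the coefficients fails for general weights. For $n=1$,
$T_1=t^2+ct+1$, $k_1=1$ and $\ga>0$, the convergent integral at $\mu_1=0$ is
strictly decreasing in $c$.

\item We do not prove the Mukhin--Varchenko conjecture, and
Theorem~\ref{main} does not contain Warnaar's formula. Both involve weights of
multiplicity one that are not extremal. Theorem~\ref{weyl} only reduces these
to dominant weights, and Theorem~\ref{extra} evaluates one family of them.

\item The idea that a simple reflection should change the number of variables
of one colour is not new. It appears in the reproduction of critical points
\cite{MV04}, including its cyclotomic version \cite{VY}, in the identities
between integrals of different dimensions of \cite{TV05}, and in Seiberg
duality for quivers \cite{CFIKV}. Product formulas for zero-dimensional quiver
varieties of type $\mathrm A$ are found in \cite{DS}. We add two observations.
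First, the reflection does not depend on how the singular points of one colour
are determined by the other variables. Second, the positive orthant is a domain
on which all the reflections can be performed.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec2} lists the facts on Jack polynomials that we use.
Section~\ref{sec3} constructs the continuation of \eqref{Sdef} and proves a
duality for a single colour. Theorems~\ref{main} and~\ref{weyl} are proved in
Section~\ref{sec4}. Section~\ref{sec5} adds a continuous parameter, and then
treats hypersurfaces, for which reflections give way to Vieta involutions.
Section~\ref{sec6} writes out two cases of \eqref{maineq}.

\section{Jack polynomials}\label{sec2}

\subsection{Preliminaries}
Let $P_\kappa$ be the monic Jack polynomial with parameter $1/\ga$, indexed by
a partition $\kappa$. It vanishes if $\kappa$ has more parts than there are
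variables. With $a(s)$ and $l(s)$ the arm and leg lengths of a square $s$, put
\[
c_\kappa=\prod_{s\in\kappa}\bigl(a(s)+\ga\, l(s)+\ga\bigr),\qquad
c'_\kappa=\prod_{s\in\kappa}\bigl(a(s)+\ga\, l(s)+1\bigr),\qquad
b_\kappa=\frac{c_\kappa}{c'_\kappa}.
\]
Also put $[z]_\kappa=\prod_{i\ge1}(z-(i-1)\ga)_{\kappa_i}$, where $(z)_r$ is the
rising factorial. We need the evaluation and Cauchy formulas
\cite[Section VI.10]{Macdonald}:
\begin{equation}\label{cauchy}
P_\kappa(1^k)=\frac{[k\ga]_\kappa}{c_\kappa},\qquad
\prod_{a,j}(1-v_aX_j)^{-\ga}=\sum_\kappa b_\kappa P_\kappa(v)P_\kappa(X).
\end{equation}
We also need Kadell's theorem \cite{Kadell}: inserting $P_\kappa(w)$ into the
integrand of \eqref{selberg} multiplies the integral by
\begin{equation}\label{kadell}
P_\kappa(1^k)\,\frac{[p+(k-1)\ga]_\kappa}{[p+q+2(k-1)\ga]_\kappa}.
\end{equation}

\subsection{Hypergeometric series}
For $X=(X_1,\dots,X_N)$ let
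\[
\Fhyp(a,b;c;X)=\sum_{\kappa}\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,
\frac{P_\kappa(X)}{c'_\kappa},
\]
summed over partitions with at most $N$ parts. We use this only as a formal
power series, and only for $\Re c>(N-1)\Re\ga$, where no denominator vanishes.
It satisfies Euler's transformation \cite{Yan,MacHyp}:
\begin{equation}\label{euler}
\Fhyp(a,b;c;X)=\prod_{j=1}^N(1-X_j)^{c-a-b}\;\Fhyp(c-a,c-b;c;X).
\end{equation}

\section{The regularised integral}\label{sec3}

\subsection{Analytic continuation}
Let $Z(\nu;\mu,\ep)$ be the integral of
$\Phi(t)\prod_{i,a}(1+t^{(i)}_a)^{-\ep_i}$ over $(0,\infty)^K$. Put
\begin{equation}\label{Ndef}
N_i=\la(h_i)-\sum_{j\ne i}a_{ij}k_j,\qquad\text{so that}\qquad
\nu(h_i)=N_i-2k_i.
\end{equation}
Substitute $t=w/(1-w)$ in every variable. For $F$ as in \eqref{adm} write
\[
\tilde F(w,w')=(1-w)^m(1-w')^{m'}F\Bigl(\frac w{1-w},\frac{w'}{1-w'}\Bigr),
\]
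and define $\tilde T_i$ in the same way. Then $\tilde T_i>0$ on $[0,1]$. On
$[0,1]^2$ we have
\begin{equation}\label{lower}
\tilde F(w,w')\ge w^m(1-w')^{m'}+(1-w)^m(w')^{m'},
\end{equation}
so $\tilde F$ can vanish there only at $(0,0)$ and $(1,1)$. The integral
becomes
\[
Z(\nu;\mu,\ep)=\int_{[0,1]^K}\Psi_{p,q}(w)
\prod_{i,a}\tilde T_i\bigl(w^{(i)}_a\bigr)^{-\ga_i}\,\dd w,
\]
where
\[
\Psi_{p,q}=\prod_i\biggl[\frac{\abs{\Delta(w^{(i)})}^{2\ga_i}}{k_i!}
\prod_{a}\bigl(w^{(i)}_a\bigr)^{p_i-1}\bigl(1-w^{(i)}_a\bigr)^{q_i-1}\biggr]
\prod_{i<j}\prod_{a,b}\tilde F_{ij}\bigl(w^{(i)}_a,w^{(j)}_b\bigr)^{-\ga_{ij}}
\]
and
\begin{equation}\label{pq}
p_i=\ga_i(1+\mu_i),\qquad q_i=\ep_i+\ga_i(N_i-2k_i+1-\mu_i).
\end{equation}
By \eqref{lower}, $\Psi_{p,q}$ is bounded when all $\Re p_i$ and $\Re q_i$ are
large.

Call an affine function \emph{pure} if it is $\sum_i n_ip_i-c$ or
$\sum_i n_iq_i-c$, with $c\in\C$ and nonnegative integers $n_i$ that are not
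all zero.

\begin{lemma}\label{cont}
For $\phi\in C^\infty([0,1]^K)$ the integral
$\langle\Psi_{p,q},\phi\rangle=\int\Psi_{p,q}\,\phi\,\dd w$ extends
meromorphically to all $(p,q)\in\C^{2n}$. For each bounded open set
$U\subset\C^{2n}$ there are a product $\ell$ of pure functions, an integer $r$
and a constant $C$, all independent of $\phi$, such that
$\ell\cdot\langle\Psi_{p,q},\phi\rangle$ is holomorphic on $U$ and bounded
there by $C\lVert\phi\rVert_{C^r}$.
\end{lemma}

\begin{proof}
We use the following consequence of resolution of singularities
\cite{Atiyah,BG}; for several exponents one resolves the product of the
polynomials. If $f_1,\dots,f_m$ are nonzero real polynomials, then
$\prod_l\abs{f_l}^{z_l}$, restricted to a closed box, extends from
$\Re z_l>0$ to a meromorphic family of distributions. On bounded sets of $z$
its order is bounded and its poles lie on finitely many hyperplanes
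$\sum_l n_lz_l=\text{const}$ with $n_l\in\Z_{\ge0}$.

By a partition of unity we may suppose that $\phi$ is supported near one point
$w^0$ of the cube. Sort the variables into three classes according as the
corresponding coordinate of $w^0$ is $0$, is $1$, or lies in $(0,1)$. By
\eqref{lower}, a factor of $\Psi_{p,q}$ whose base vanishes at $w^0$ involves
variables of one class only. All other factors are smooth near $w^0$ and entire
in $(p,q)$, and we absorb them into $\phi$. What remains is a product
$\Psi^{0}\Psi^{1}\Psi^{*}$ of functions of three disjoint sets of variables.

The factor $\Psi^*$ is a product of powers $\abs{w-w'}^{2\ga_i}$. It is
continuous and independent of $(p,q)$.

The factor $\Psi^0$ depends on $p$ but not on $q$. Apply the quoted result to
it, first treating the exponents of the differences and of the $\tilde F_{ij}$
as independent variables. When all $\Re p_i$ are large, $\Psi^0$ is bounded,
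and it stays bounded under small changes of those other exponents. The family
is holomorphic there. Hence no actual polar hyperplane is independent of $p$
and contains the given values of the other exponents. We may therefore restrict
to those values, and the remaining poles are zeros of pure functions of $p$.

The same argument applies to $\Psi^1$ and $q$. The tensor product of the three
distributions has the stated properties.
\end{proof}

By \eqref{pq}, a pure function remains a nonconstant function of $\mu$ when any
or all of the $\ep_i$ are set to zero. Thus $Z$ can be restricted to these
subspaces, in any order, and
\[
S(\nu;\mu):=Z(\nu;\mu,0)
\]
is a well-defined meromorphic function of $\mu$. The domain of absolute
convergence of $Z$ is a convex tube by H\"older's inequality. Together with
dominated convergence as $\ep\to0^+$, this justifies the first sentence of
Remark~(1).

\subsection{A duality for one colour}
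In this subsection $\mu$ and $\ep$ are complex numbers. Let
$u=(u_1,\dots,u_N)$ with $u_j\in\C\setminus(-\infty,0]$. Using principal
branches, set
\[
J_k(\mu,\ep;u)=\frac1{k!}\int_{(0,\infty)^k}\abs{\Delta(t)}^{2\ga}
\prod_{a=1}^k\biggl[t_a^{\ga(1+\mu)-1}(1+t_a)^{-\ep}
\prod_{j=1}^N(t_a+u_j)^{-\ga}\biggr]\dd t.
\]
Let $\Psi_{p,q}$ be the function of Lemma~\ref{cont} for a single colour, with
$p=\ga(1+\mu)$ and $q=\ep+\ga(N-2k+1-\mu)$. Then
\begin{equation}\label{Jpair}
J_k(\mu,\ep;u)=\Bigl\langle\Psi_{p,q},\
\prod_{a,j}\bigl(w_a+(1-w_a)u_j\bigr)^{-\ga}\Bigr\rangle.
\end{equation}
So $J_k$ continues meromorphically in $(\mu,\ep)$, is holomorphic in $u$, and
can be restricted to $\ep=0$. The value of $B_k(p,q)$ at $\ep=0$ is
\begin{equation}\label{sigma}
\sigma_{k,N}(\mu)=\prod_{j=1}^k
\frac{\Gamma(\ga(j+\mu))\,\Gamma(\ga(N-2k+j-\mu))\,\Gamma(j\ga)}
{\Gamma(\ga(N-k+j))\,\Gamma(\ga)}.
\end{equation}

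\begin{proposition}\label{dual}
If $k>N$ then $J_k(\mu,0;u)=0$. If $N/2\le k\le N$ then
\begin{equation}\label{dualeq}
J_k(\mu,0;u)=E_{2k-N}(\mu;\ga)\,\prod_{j=1}^Nu_j^{\ga\mu}\;J_{N-k}(-\mu,0;u).
\end{equation}
\end{proposition}

\begin{proof}
We first express $J_k$ as a hypergeometric series, as Kaneko did in the
convergent range \cite{Kaneko}. Put $X_j=1-u_j$. The test function in
\eqref{Jpair} is $\prod_{a,j}(1-(1-w_a)X_j)^{-\ga}$. Expand it by
\eqref{cauchy}, and integrate each term by \eqref{kadell} with $w$ replaced by
$1-w$. Kadell's formula persists under continuation in $(p,q)$. The Taylor
series of $J_k$ at $X=0$ is therefore
\[
B_k(p,q)\sum_{\kappa}
\frac{[k\ga]_\kappa\,[q+(k-1)\ga]_\kappa}{[p+q+2(k-1)\ga]_\kappa}\,
\frac{P_\kappa(X)}{c'_\kappa},
\]
where $\kappa$ has at most $N$ parts. At $\ep=0$ we have
$p+q+2(k-1)\ga=N\ga$, and $[N\ga]_\kappa\ne0$ for these $\kappa$. Hence, for
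every $k\ge0$,
\begin{equation}\label{JF}
J_k(\mu,0;u)=\sigma_{k,N}(\mu)\;
\Fhyp\bigl(k\ga,(N-k-\mu)\ga;N\ga;X\bigr)
\end{equation}
as power series in $X$.

If $k>N$, the factor $j=k-N$ of \eqref{sigma} has $\Gamma(0)$ in its
denominator. So all Taylor coefficients vanish.

Let $N/2\le k\le N$, and put $l=N-k$ and $r=k-l$. By \eqref{euler} the series
in \eqref{JF} equals
\[
\prod_j u_j^{\ga\mu}\;\Fhyp\bigl(l\ga,(N-l+\mu)\ga;N\ga;X\bigr).
\]
The last series is the one that \eqref{JF} attaches to $J_l(-\mu,0;u)$.

It remains to compare the constants. The product
$\prod_{j=1}^k\Gamma(j\ga)/\Gamma((l+j)\ga)$ is symmetric in $k$ and $l$, so
\[
\frac{\sigma_{k,N}(\mu)}{\sigma_{l,N}(-\mu)}
=\frac{1}{\Gamma(\ga)^{r}}\,
\frac{\prod_{j=1}^k\Gamma(\ga(j+\mu))\,\Gamma(\ga(j-r-\mu))}
{\prod_{j=1}^l\Gamma(\ga(j+r+\mu))\,\Gamma(\ga(j-\mu))}
=E_r(\mu;\ga).
\]
Both assertions now hold near $u=(1,\dots,1)$. They hold for all $u$ because
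the domain of $u$ is connected.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

By \eqref{Ndef}, passing from $\nu$ to $s_i\nu$ replaces $k_i$ by $N_i-k_i$ and
leaves the other $k_j$ unchanged. The coordinates of $s_i\mu$ are $-\mu_i$ and
$\mu_j-a_{ji}\mu_i$ for $j\ne i$.

\begin{proposition}\label{reflect}
Let $\nu\le\la$ and $\nu(h_i)\le0$. If $k_i>N_i$ then $S(\nu;\mu)=0$.
Otherwise
\begin{equation}\label{refl}
S(\nu;\mu)=E_{-\nu(h_i)}(\mu_i;\ga_i)\,S(s_i\nu;s_i\mu).
\end{equation}
\end{proposition}

\begin{proof}
Write $y$ for the variables of all colours other than $i$. A variable $t$ of
colour $i$ meets $y$ only through the factor $R_y(t)^{-\ga_i}$, where
\[
R_y(t)=T_i(t)\prod_{j\ne i}\prod_{b=1}^{k_j}
F_{ij}\bigl(t,y^{(j)}_b\bigr)^{d_{ij}/d_i}.
\]
By \eqref{adm} and \eqref{cartan}, $R_y$ is monic of degree $N_i$. Its
coefficients are polynomials in $y$ with nonnegative coefficients, and
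$R_y(0)$ is a monomial:
\begin{equation}\label{R0}
R_y(0)^{\ga_i\mu_i}=\prod_{j\ne i}\prod_{b}
\bigl(y^{(j)}_b\bigr)^{-\ga_ja_{ji}\mu_i}.
\end{equation}

For positive $y$ factor $R_y(t)=\prod_{l=1}^{N_i}(t+u_l)$. No $u_l$ lies in
$(-\infty,0]$, and the multiset $u=u(y)$ is stable under complex conjugation.
Principal branches therefore give $R_y(t)^z=\prod_l(t+u_l)^z$ for $t\ge0$.

Let $\Theta(y)$ be the product of all factors in the integrand of $Z$ that do
not belong to $t^{(i)}$. It does not depend on $k_i$, $\mu_i$ or $\ep_i$. In
the range where $Z$ was first defined, Fubini's theorem gives
\begin{equation}\label{fubini}
Z(\nu;\mu,\ep)=\int\Theta(y)\,J_{k_i}\bigl(\mu_i,\ep_i;u(y)\bigr)\,\dd y,
\end{equation}
with $J$ formed from $\ga_i$ in place of $\ga$.

We claim that \eqref{fubini} survives continuation in $(\mu_i,\ep_i)$. Put
$M(y)=\prod_{j,b}(y^{(j)}_b+1/y^{(j)}_b)$. The test function in \eqref{Jpair}
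is $\prod_a\tilde R_y(w_a)^{-\ga_i}$, where
$\tilde R_y(w)=(1-w)^{N_i}R_y(w/(1-w))$. On $[0,1]$ we have
\[
\tilde R_y\ge2^{-N_i}\min\{1,R_y(0)\},
\]
and the derivatives of $\tilde R_y$ are bounded by polynomials in $y$. Each
$C^r$ norm of the test function is thus at most a constant times a power of
$M(y)$.

Let $U\subset\C^2$ be a ball in the $(\mu_i,\ep_i)$-plane that contains
$(0,0)$ and meets the initial range of convergence. By Lemma~\ref{cont} there
are a product $\ell$ of pure functions and constants $C$, $D$ with
\[
\bigl\lvert\ell\cdot J_{k_i}(\mu_i,\ep_i;u(y))\bigr\rvert\le C\,M(y)^D
\qquad\text{on $U$}.
\]
Moreover $\abs{\Theta(y)}$ is at most a constant times a fixed power of $M(y)$
times
\[
\prod_{j,b}\bigl(y^{(j)}_b\bigr)^{\Re(\ga_j\mu_j)}
\bigl(1+y^{(j)}_b\bigr)^{-\Re\ep_j}.
\]
Suppose now that $\Re(\ga_j\mu_j)$ and $\Re(\ep_j-\ga_j\mu_j)$ are sufficiently
large for all $j\ne i$. Then $\ell$ times the right side of \eqref{fubini}
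converges absolutely and is holomorphic on $U$. Hence \eqref{fubini} holds on
all of $U$, as claimed. In particular it holds for $\ep_i=0$ and $\mu_i$ near
$0$.

Set $\ep_i=0$. If $k_i>N_i$, the integrand of \eqref{fubini} vanishes by
Proposition~\ref{dual}.

Otherwise apply \eqref{dualeq} under the integral sign. By \eqref{R0}, the
factor $\prod_lu_l^{\ga_i\mu_i}$ changes each $\mu_j$ in $\Theta$ to
$\mu_j-a_{ji}\mu_i$. These shifts are bounded. After enlarging our lower bounds
if necessary, we may therefore use \eqref{fubini} for $(s_i\nu,s_i\mu)$ as
well. This gives
\[
Z(\nu;\mu,\ep)=E_{2k_i-N_i}(\mu_i;\ga_i)\,Z(s_i\nu;s_i\mu,\ep)
\]
on a nonempty open subset of the hyperplane $\ep_i=0$.

In either case both sides are meromorphic on that hyperplane, so the identity
holds on all of it. Now restrict to $\ep=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
We use standard properties of $W$ from \cite[Chapters 3 and 5]{Kac}, which
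require no symmetrisability, and argue by induction on $K$.

Suppose first that $\nu$ is dominant. Then $\nu=\nu^+$ and $G(\nu;\mu)=1$. The
element $w$ lies in the stabiliser of $\nu$, which is generated by the $s_i$
with $\nu(h_i)=0$. For each of these, \eqref{refl} reads
$S(\nu;\mu)=S(\nu;s_i\mu)$. The assertion follows.

Now suppose that $\nu(h_i)<0$ for some $i$, and that $\nu=w\nu^+$ as in the
theorem. Then $s_i\nu\le\nu^+\le\la$, so $k_i\le N_i$. Hence \eqref{refl}
applies, and it lowers $K$. The reflection $s_i$ permutes
$R^\vee_+\setminus\{h_i\}$ and preserves $\ga_\eta$, while $(s_i\nu)(h_i)>0$.
Therefore
\[
G(\nu;\mu)=E_{-\nu(h_i)}(\mu_i;\ga_i)\,G(s_i\nu;s_i\mu).
\]
The induction hypothesis for $s_i\nu=(s_iw)\nu^+$ gives the result.

Finally suppose that there is no $\nu^+$. Then $\nu$ is not dominant, and we
pick $i$ with $\nu(h_i)<0$. If $k_i>N_i$ the integral vanishes. If not,
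\eqref{refl} relates it to $S(s_i\nu;s_i\mu)$, which vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\nu^+=\la$ in Theorem~\ref{weyl}. The integral $S(\la;\cdot)$ has no
variables and equals $1$.
\end{proof}

\section{Further integrals}\label{sec5}

\subsection{One more parameter}
Selberg's integral has two free exponents besides $\ga$. We can keep the second
of them at any one colour, say $n$. Allow $\la(h_n)$ to be an arbitrary complex
number, and read $T_n(t)^{-\ga_n}$ as $(1+t)^{-\ga_n\la(h_n)}$. Let
$W'=\langle s_1,\dots,s_{n-1}\rangle$. Let $G'$ be the product \eqref{Gdef}
restricted to the positive real coroots of $W'$.

\begin{theorem}\label{extra}
For $k\ge0$, $w\in W'$ and $\nu=w(\la-k\alpha_n)$,
\[
S(\nu;\mu)=G'(\nu;\mu)\;\sigma_{k,\la(h_n)}\bigl(\mu(wh_n)\bigr),
\]
where $\sigma$ is given by \eqref{sigma} with $\ga$ replaced by $\ga_n$.
\end{theorem}

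\begin{proof}
The new factor merely shifts $\ep_n$. So Lemma~\ref{cont} is unaffected, and so
is Proposition~\ref{reflect} for $i<n$. The weight $\la-k\alpha_n$ is dominant
for $W'$. The induction in the proof of Theorem~\ref{weyl}, carried out in
$W'$, gives
\[
S(\nu;\mu)=G'(\nu;\mu)\,S(\la-k\alpha_n;w^{-1}\mu).
\]
The last integral involves only the colour $n$ and is evaluated by
\eqref{selberg}.
\end{proof}

For $n=1$ this is Selberg's formula, written on the half-line.

\subsection{Hypersurfaces and Markov triples}
On tori the same mechanism works for a single polynomial in any number $n\ge2$
of variables. Let $\ga>0$ and
\[
F(x_1,\dots,x_n)=1+x^m+\sum_{e:\;0<e_i<m_i}c_e\,x^e,\qquad c_e\in\C,
\]
in multi-index notation, with all $m_i\ge1$. The polynomial
$F^*(x)=x^mF(1/x)$ has the same form.

Take $k_i$ variables $x^{(i)}$ of each colour. Let $\langle\,\cdot\,\rangle$
denote the average over the unit torus with density proportional to
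$\prod_i\abs{\Delta(x^{(i)})}^{2\ga}$. For $a\in\Z^n$ put
\[
C_F(k;a)=\Bigl\langle\prod_{i}\bigl(x^{(i)}_1\cdots x^{(i)}_{k_i}\bigr)^{-a_i}
\prod_{b_1,\dots,b_n}F\bigl(x^{(1)}_{b_1},\dots,x^{(n)}_{b_n}\bigr)^{-\ga}
\Bigr\rangle.
\]
The second product is expanded as a power series and averaged term by term.
Only one homogeneous component contributes, and $C_F=0$ if some $a_i<0$. For
the rectangular partition $(r^l)$ we have
\[
b_{(r^l)}=\prod_{j=1}^l\frac{(j\ga)_r}{((j-1)\ga+1)_r}.
\]

\begin{proposition}\label{vieta}
Let $N=m_1k_2\cdots k_n$, $1\le k_1<N$ and $a_1\ge0$. Then
\[
C_F(k;a)=(-1)^{Na_1}\,\frac{b_{(a_1^{k_1})}}{b_{(a_1^{N-k_1})}}\;C_{F^*}(k';a'),
\]
where $k'=(N-k_1,k_2,\dots,k_n)$, $a'_1=a_1$, and
$a'_j=a_1m_j\prod_{l\ne1,j}k_l-a_j$ for $j>1$.
\end{proposition}

\begin{proof}
Write $y$ for the variables of colours $2,\dots,n$. Factor the product of the
polynomials $F(x,y^{(2)}_{b_2},\dots,y^{(n)}_{b_n})$ over all $b_2,\dots,b_n$ as
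$\prod_{l=1}^N(1-xu_l)$. Then
\[
\prod_lu_l=(-1)^N\prod_{j>1}
\bigl(y^{(j)}_1\cdots y^{(j)}_{k_j}\bigr)^{m_j\prod_{l\ne1,j}k_l}.
\]
Moreover $\prod_l(1-x/u_l)$ is the corresponding product for $F^*$, evaluated
at $1/y$.

In $k_1$ variables $P_{(a_1^{k_1})}$ is a monomial. Jack polynomials are
orthogonal on the torus \cite[Section VI.10]{Macdonald}. So by \eqref{cauchy}
the average over $x^{(1)}$ is $b_{(a_1^{k_1})}P_{(a_1^{k_1})}(u)$. Now use the
complementation formula \cite{BF}
\[
P_{(a_1^{k_1})}(u)=(u_1\cdots u_N)^{a_1}P_{(a_1^{N-k_1})}(1/u).
\]
Rewrite the last polynomial as an average over $N-k_1$ variables in the same
way, and replace $y$ by $1/y$ in the remaining average.
\end{proof}

The proposition applies equally to every colour. For $n=3$ and $m=(3,3,3)$, the
move $k_1\mapsto3k_2k_3-k_1$ is the Vieta involution of Markov's equation
$k_1^2+k_2^2+k_3^2=3k_1k_2k_3$. Every Markov triple descends to $(1,1,1)$ under
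such moves. Its integral is therefore zero, or an explicit product times a
single Taylor coefficient of $F^{-\ga}$ or $(F^*)^{-\ga}$. The change of
dimensions here is that of the castling transforms of Sato and Kimura
\cite{SK}.

\section{Two examples}\label{sec6}
In both examples all $d_i=1$, $T_1=1+t$, and $T_i=1$ for $i>1$. We abbreviate
$E_r(z;\ga)$ to $E_r(z)$.

\subsection{Two colours and a curve}
Let $n=2$, and let $F_{12}=F$ be admissible of degree $m\ge2$ in each variable.
Define $f_0=0$, $f_1=1$ and $f_{r+1}=mf_r-f_{r-1}$. Apply $s_1,s_2,s_1,\dots$
to $\la$ in turn. The $r$th reflection creates $f_r$ variables. For odd $l$ we
thus reach
\[
k_1=f_1+f_3+\dots+f_l,\qquad k_2=f_2+f_4+\dots+f_{l-1},
\]
and Theorem~\ref{main} gives
\[
S(\nu;\mu)=\prod_{r=1}^{l}E_{f_{l+1-r}}(f_r\mu_1+f_{r-1}\mu_2).
\]

For $m=3$ the $f_r$ are alternate Fibonacci numbers, and
\[
F(x,y)=x^3+y^3+c_{11}xy+c_{12}xy^2+c_{21}x^2y+c_{22}x^2y^2
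\]
is generically a curve of genus two. The case $l=3$ is the twelve-dimensional
integral
\begin{multline*}
\frac{1}{9!\,3!}\int_{(0,\infty)^{12}}\abs{\Delta(x)\Delta(y)}^{2\ga}
\prod_{a=1}^9\frac{x_a^{\ga(1+\mu_1)-1}}{(1+x_a)^{\ga}}
\prod_{b=1}^3y_b^{\ga(1+\mu_2)-1}
\prod_{a,b}F(x_a,y_b)^{-\ga}\,\dd x\,\dd y\\
=E_8(\mu_1)\,E_3(3\mu_1+\mu_2)\,E_1(8\mu_1+3\mu_2).
\end{multline*}
None of the four coefficients $c_{ab}$ appears on the right.

\subsection{A non-symmetrisable matrix}
Let $n=3$, $F_{12}(x,y)=x+y^2$ and $F_{13}(x,y)=F_{23}(x,y)=x+y$. Then
\[
A=\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix},
\]
which is not symmetrisable because
$a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$. The reflections $s_1,s_3,s_2,s_1$
act on the dimensions by
\[
(5,2,3)\to(1,2,3)\to(1,2,0)\to(1,0,0)\to(0,0,0).
\]
With five variables $x$, two variables $y$ and three variables $z$ we obtain
\begin{multline*}
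\frac1{5!\,2!\,3!}\int_{(0,\infty)^{10}}
\frac{\abs{\Delta(x)\Delta(y)\Delta(z)}^{2\ga}
\prod_a x_a^{\ga(1+\mu_1)}\prod_b y_b^{\ga(1+\mu_2)}\prod_c z_c^{\ga(1+\mu_3)}}
{\prod_a(1+x_a)^\ga\prod_{a,b}(x_a+y_b^2)^\ga
\prod_{a,c}(x_a+z_c)^\ga\prod_{b,c}(y_b+z_c)^\ga}\\
\times\prod_a\frac{\dd x_a}{x_a}\prod_b\frac{\dd y_b}{y_b}\prod_c\frac{\dd z_c}{z_c}\\
=E_4(\mu_1)\,E_3(\mu_1+\mu_3)\,E_2(3\mu_1+\mu_2+\mu_3)\,
E_1(3\mu_1+\mu_2+2\mu_3).
\end{multline*}

\end{document}
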